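# A short construction of global dispersive solutions of the planar Gross–Pitaevskii equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Gustafson, Nakanishi and Tsai on the final state problem for the Gross–Pitaevskii equation in two dimensions. Their bilinear estimate uses eleven frequency regions. We treat all the quadratic phases at once, with a dyadic decomposition and one cutoff in the size of the phase. The only geometric input, which follows from Heron's formula, is that a nearly resonant triangle is not flat.

## 1. The result

Consider

$$i\partial_t\psi=-\Delta\psi+(|\psi|^2-1)\psi,\qquad \psi=1+u,\quad u=u_1+iu_2,\quad x\in\mathbb R^2. \tag{GP}$$

Put $\langle r\rangle=\sqrt{2+r^2}$, $U(r)=r/\langle r\rangle$ and $H(r)=r\langle r\rangle$. The same letters denote the corresponding radial Fourier multipliers. Let

$$Vf=U\operatorname{Re}f+i\operatorname{Im}f,\qquad Du=(u_1,\nabla u_1,\nabla u_2),\qquad \mathcal E=\{u\in L^4: Du\in L^2\}.$$

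A *solution* on an interval $I$ is a function $u\in C(I;\mathcal E)$ such that $1+u$ satisfies (GP) in distributions. For $0<s<1$ we regard $\dot H^s$ as a subspace of $L^{2/(1-s)}$. Given a final state $\varphi$, set

$$z^0=e^{-itH}\varphi,\qquad u^0=Vz^0,\qquad \mathcal IF(t)=\int_\infty^t e^{-i(t-s)H}F(s)\,ds,$$

$$z'=\mathcal IN_{\rm mix},\qquad N_{\rm mix}=-i|Uz^0|^2-2H^{-1}\nabla\cdot\operatorname{Im}\big(\overline{Uz^0}\,\nabla z^0\big). \tag{1}$$

**Theorem.** *There is an absolute constant $\delta_0>0$ with the following property. Let $\varphi\in H^1$ satisfy $\|\varphi\|_{\dot B^1_{1,1}}\le\delta_0$ and, for some $\beta<1$,*

$$\langle\xi\rangle^{-\beta}|\xi|^{|k|}\partial^k\hat\varphi\in L^\infty\qquad(|k|\le2). \tag{2}$$

*Then there is a unique global solution $u$ such that, with $\nu=(2-\Delta)^{-1}U^{-1}|u|^2$,*

$$V^{-1}u=z^0-\nu+z'+z''\in C(\mathbb R;\dot H^1\cap\dot H^\varepsilon),$$

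$$\|z'\|_{\dot H^1}+\|z''\|_{H^1}+\|\nu\|_{\dot H^1\cap\dot H^2}\lesssim\langle t\rangle^{-1+\varepsilon}, \tag{3}$$

$$\|z'\|_{\dot H^\varepsilon}+\|\nu\|_{\dot H^\varepsilon}\lesssim\langle t\rangle^{-\varepsilon} \tag{4}$$

*for all $\varepsilon\in(0,1)$ and $t>0$. It is unique even among global solutions with*

$$\|D(u-u^0)\|_2=O(t^{-7/8}),\qquad \|u\|_4=O(t^{-1/2})\qquad(t\to\infty). \tag{5}$$

### Previous work

This is the main theorem of Gustafson, Nakanishi and Tsai [GNT2, Theorem 1.2], slightly strengthened. They assume (2) with $\beta=1/2$ and with $L^2\cap L^\infty$ in place of $L^\infty$, and they state (4) with $t^{-\varepsilon/2}$. Their three-dimensional Theorem 1.1 is a separate, much shorter result and is not treated here.

One formula in the original statement needs correcting. It prints $z'=\mathcal I(i|Uz^0|^2)$, which has the wrong sign and omits the second term of (1). The authors published a correction of the profile in [GNT3, Appendix A]. Our appendix shows that, with the printed formula, all the assertions hold except the $L^2$ part of the bound on $z''$, and that this part fails for every $\varphi\ne0$.

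I know of no proof other than that of [GNT2]. Its core is a bilinear estimate for the phases $H(\xi)\pm H(\eta)\pm H(\xi-\eta)$. That estimate uses three frequency regions for one phase and eight for another. It needs three different integration-by-parts operators in $\eta$, an integration in time, and estimates for cancellations between derivatives of $H$ up to third order.

### What is new

Section 3 replaces that analysis by one argument, valid for all signs and all frequency configurations.

* Where the phase is large, the time integral is an average of time translates of the integrand. Hölder's inequality suffices there.
* Where the phase is small, the frequency triangle is not flat. The phase can then replace the polar angle of the smaller input frequency as a coordinate.

We never locate stationary points or compare two group velocities. The nonlinear step is a single contraction for $u$.

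The normal form, the use of superadditivity of $H$, and essentially the norm of Section 4 come from [GNT2]. Writing a cutoff in the phase as an average of time translates, and integrating by parts in an angle, are devices of the space-time resonance method; see [DIP].

Apart from textbook harmonic analysis, we use only the following result, which [GNT2] also uses.

**Gérard's theorem** [G, Theorem 1.1]. *Let $E=\{\psi\in H^1_{\rm loc}(\mathbb R^2):\nabla\psi,\ |\psi|^2-1\in L^2\}$, with distance $\|\psi-\tilde\psi\|_{(L^\infty\cap\dot H^1)+H^1}+\||\psi|^2-|\tilde\psi|^2\|_2$. Each $\psi_0\in E$ is the initial value of a unique solution $\psi\in C(\mathbb R;E)$ of (GP), and $\psi-e^{it\Delta}\psi_0\in C(\mathbb R;H^1)$.*

We have $(e^{it\Delta}-1)\psi_0\in C(\mathbb R;H^1)$, and the inclusions $H^1\subset\mathcal E$ and $1+\mathcal E\subset E$ are continuous. Hence each datum in $\mathcal E$ has a unique global solution in our sense.

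Implicit constants may depend on $\varphi$ and on the exponents. The symbol $C_0$ denotes absolute constants.

## 2. Linear estimates

Let $P_M$, $M\in2^{\mathbb Z}$, be Littlewood–Paley projections with smooth real radial symbols supported in $M/2\le|\xi|\le2M$. If $\hat f$ is supported in this annulus, then

$$\|e^{itH}f\|_\infty\le C_0|t|^{-1}\|f\|_1. \tag{6}$$

This is due to [GNT1], and we recall the proof. We have $H'(r)\sim\langle r\rangle$ and $H''(r)\sim U(r)$. The kernel is $\int e^{itH(r)}J_0(r|x|)\phi(r/M)\,r\,dr$ with a fixed $\phi\in C_c^\infty(0,\infty)$.

If $|x|\ll|t|\langle M\rangle$, write $J_0(r|x|)$ as the average of $e^{ir|x|\cos\theta}$. Van der Corput's first derivative test [S, Ch. VIII] gives the bound $M/(|t|\langle M\rangle)$. Otherwise write $J_0(y)=\operatorname{Re}(e^{iy}j(y))$ with $|j|+y|j'|\lesssim y^{-1/2}$. The second derivative test gives $M(M|x|)^{-1/2}(|t|U(M))^{-1/2}\lesssim|t|^{-1}$. This proves (6).

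By interpolation and Littlewood–Paley theory, $\|e^{itH}\|_{L^{4/3}\to L^4}\le C_0|t|^{-1/2}$. Expanding the square and using the Hardy–Littlewood–Sobolev inequality gives the Strichartz estimate

$$\Big\|\int_Ie^{isH}F(s)\,ds\Big\|_2\le C_0\|F\|_{L^{4/3}(I\times\mathbb R^2)}. \tag{7}$$

Put $\varphi_M=P_M\varphi$ and

$$\omega_M=\|\varphi_M\|_1+U(M)^2\|\nabla^2\hat\varphi_M\|_\infty.$$

By (2), the second term is $O(\langle M\rangle^{\beta-2})$. For $M\le1$, (2) also gives $\|\varphi_M\|_1^2\lesssim\|\varphi_M\|_2\||x|^2\varphi_M\|_2\lesssim1$. Since $\varphi\in H^1\cap\dot B^1_{1,1}$, we obtain

$$\begin{gathered}\sum_MM\omega_M<\infty,\qquad \omega_M+\|\varphi_M\|_2\lesssim\langle M\rangle^{-1},\qquad\|\varphi_M\|_2\lesssim M\omega_M,\\ \|\nabla^j\hat\varphi_M\|_\infty\lesssim U(M)^{-j}\omega_M\qquad(j=0,1,2).\end{gathered} \tag{8}$$

The case $j=1$ follows from $\|\nabla f\|_\infty^2\lesssim\|f\|_\infty\|\nabla^2f\|_\infty$.

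For $t\ge1$ we have

$$\|Du^0\|_\infty\le C_0\delta_0t^{-1},\qquad\|u^0\|_4\lesssim t^{-1/2},\qquad\|u^0\|_\infty\lesssim t^{-2/3}. \tag{9}$$

The first bound follows by summing (6). For the second, sum $\|P_Mu^0\|_4\lesssim(\|\varphi_M\|_2\,\omega_M/t)^{1/2}$ using (8). The third follows from $\|f\|_\infty\lesssim\|f\|_4^{2/3}\|\nabla f\|_\infty^{1/3}$.

## 3. The bilinear estimate

**Lemma 1.** *Consider a possibly degenerate triangle with sides $a,b,c>0$. Let $\ell$ be its longest side and $\theta$ the angle opposite $b$. For any choice of signs,*

$$|H(c)\pm H(a)\pm H(b)|\le\frac{abc}{2\langle\ell\rangle}\quad\Longrightarrow\quad|\sin\theta|\ge\frac b{4\langle\ell\rangle}.$$

*Proof.* Order the sides as $x\le y\le\ell$. The hypothesis gives $H(\ell)-H(x)-H(y)\le abc/(2\langle\ell\rangle)$. On the other hand,

$$\begin{aligned}H(x+y)-H(x)-H(y)&=x\big(\langle x+y\rangle-\langle x\rangle\big)+y\big(\langle x+y\rangle-\langle y\rangle\big)\\&\ge\tfrac32xy\,U(x+y)\ge\frac{abc}{\langle\ell\rangle}.\end{aligned}$$

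Since $H'\le4\langle\ell\rangle$ on $[0,2\ell]$, subtraction gives $x+y-\ell\ge abc/(8\langle\ell\rangle^2)$. By Heron's formula,

$$4a^2c^2\sin^2\theta=(x+y-\ell)(x+y+\ell)(\ell+x-y)(\ell+y-x)\ge\frac{abc}{8\langle\ell\rangle^2}\cdot2\ell xy.$$

Since $\ell xy=abc$, this is the claim. ∎

Write $z^+=z^0$ and $z^-=\overline{z^0}$. Let $Q(f,g)$ be any one of

$$Uf\,Ug,\qquad H^{-1}\nabla\cdot(Uf\,\nabla g),\qquad H^{-1}\nabla\cdot(Ug\,\nabla f).$$

**Proposition 2.** *For signs $\sigma,\sigma'$ and $0<t<t'$, let $W=\int_t^{t'}e^{isH}Q(z^\sigma,z^{\sigma'})\,ds$. For $0\le\mu<1$ and every dyadic $C$,*

$$\|P_CW\|_{H^1}\lesssim(Ct)^{-\mu}.$$

*If $\sigma=\sigma'$, the right side may be multiplied by $\min(1,C)$.*

*Proof.* The form $Q$ is bounded from $H^1\times H^1$ to $L^2$, so we may decompose both inputs dyadically. By symmetry it suffices to consider $f=P_Az^\sigma(0)$ and $g=P_Bz^{\sigma'}(0)$ with $A\le B$. Put

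$$n(s)=\langle\nabla\rangle P_Ce^{isH}Q\big(e^{-i\sigma sH}f,\ e^{-i\sigma'sH}g\big).$$

This vanishes unless $B\sim\max(A,C)$, which leaves $O(1)$ values of $B$ for each $A$. By (8), the first assertion will follow from

$$\Big\|\int_t^{t'}n(s)\,ds\Big\|_2\lesssim A\omega_A(Ct)^{-\mu}. \tag{10}$$

Set

$$\kappa=U(B),\qquad\lambda=\gamma\,C\,U(A)\,\kappa,$$

where $\gamma\in(0,1)$ is a small absolute constant. The multipliers in $\langle\nabla\rangle Q$ have total size $O(U(A)B)$. The inequalities of Hölder and Bernstein, with (6) and (8), give for all real $s\ne0$

$$\|n(s)\|_2\lesssim U(A)B\,\|f\|_2\min\big(C\|g\|_2,\ |s|^{-1}\|g\|_1\big)\lesssim A\omega_A\,\lambda\min(1,|Cs|^{-1}). \tag{11}$$

With $a=|\eta|$, $b=|\xi-\eta|$ and $c=|\xi|$, we have

$$\hat n(s,\xi)=\int e^{is\Phi}G\,d\eta,\qquad\Phi=H(c)-\sigma H(a)-\sigma'H(b),\qquad G=P_C(\xi)\,m\,\hat f(\eta)\hat g(\xi-\eta).$$

Here $m$ is a constant multiple of one of

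$$\langle c\rangle U(a)U(b),\qquad U(a)\frac{\xi\cdot(\xi-\eta)}c,\qquad U(b)\frac{\xi\cdot\eta}c.$$

Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. Split $n=n_0+n_1$ by inserting $\chi(\Phi/\lambda)$ and $1-\chi(\Phi/\lambda)$, respectively, in the integral.

**Large phase.** Write $\chi(\tau)=\int\check\chi(r)e^{ir\tau}dr$ and put $K(r)=\int_{-\infty}^r\check\chi-\mathbf 1_{r>0}$. The function $K$ is bounded and rapidly decreasing, and

$$\frac{1-\chi(\Phi/\lambda)}{i\Phi}=\int K(\lambda r)e^{ir\Phi}\,dr.$$

Thus $s\mapsto\int K(\lambda r)\,n(s+r)\,dr$ is a primitive of $n_1$. By (11), its $L^2$ norm at $s>0$ is at most a constant times

$$A\omega_AC^{-\mu}\int\lambda|K(\lambda r)|\,|s+r|^{-\mu}dr\lesssim A\omega_A(Cs)^{-\mu}.$$

For the last inequality, use $K\in L^1$ where $|s+r|\ge s/2$, and use $\lambda|K(\lambda r)|\lesssim1/|r|\lesssim1/s$ elsewhere. This proves (10) for $n_1$.

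**Small phase.** Fix $\xi$ and $a$, and let $\theta$ be the angle from $\xi$ to $\eta$. Then $b^2=a^2+c^2-2ac\cos\theta$. The longest side of the triangle is $\ell\sim B$, so $abc/\langle\ell\rangle\sim AC\kappa$. For small $\gamma$, Lemma 1 therefore gives

$$|\sin\theta|\gtrsim\kappa\quad\text{on the support of }\chi(\Phi/\lambda)G.$$

Only the term $H(b)$ of $\Phi$ depends on $\theta$. It equals $h(b^2)$, where $h(y)=\sqrt{y(2+y)}$. We have $h'(b^2)\sim1/\kappa$, $|h^{(j)}(y)|\lesssim y^{1-j}h'(y)$ and $ac\lesssim b^2$. Hence, on this support,

$$|\Phi_\theta|\sim\frac{AC}\kappa|\sin\theta|\gtrsim AC,\qquad|\partial_\theta^2\Phi|+|\partial_\theta^3\Phi|\lesssim\frac{AC}\kappa.$$

Also $|\partial_\theta^jm|\lesssim U(A)B$. By (8), $B\omega_B\lesssim\kappa$, and each $\theta$-derivative of $\hat f(\eta)$ or $\hat g(\xi-\eta)$ costs at most $A/U(A)=\langle A\rangle$. With $\Lambda=\langle A\rangle/\kappa$, it follows that

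$$\big|\partial_\theta^j(1/\Phi_\theta)\big|\lesssim\frac{\Lambda^j}{AC},\qquad|\partial_\theta^jG|\lesssim\Lambda^jU(A)\kappa\,\omega_A\qquad(j=0,1,2). \tag{12}$$

The phase is strictly monotone on each of $(0,\pi)$ and $(\pi,2\pi)$, so we use $\tau=\Phi$ as the variable there. The integral over either half circle becomes

$$\int e^{is\tau}\rho(\tau)\,d\tau,\qquad\rho=\chi(\tau/\lambda)\,G/|\Phi_\theta|.$$

The amplitude $\rho$ vanishes near the endpoints. It therefore extends by zero to a $W^{2,\infty}$ function supported in $[-\lambda,\lambda]$. By (12), each derivative $\partial_\tau=\Phi_\theta^{-1}\partial_\theta$ costs $\Lambda/(AC)\sim1/\lambda$. Consequently

$$\Big|\int e^{is\tau}\rho\,d\tau\Big|\le\frac{\|\rho''\|_1}{s^2}\lesssim\frac{U(A)\kappa\,\omega_A}{s^2\lambda AC}\sim\frac{\omega_A}{A(Cs)^2}.$$

Integrating against $a\,da$ and taking the $L^2$ norm over $|\xi|\sim C$ gives $\|n_0(s)\|_2\lesssim A\omega_AC(Cs)^{-2}$. Moreover $n_0(s)=\int\check\chi(r)\,n(s+r/\lambda)\,dr$, so (11) and $\lambda\le C$ give $\|n_0(s)\|_2\lesssim A\omega_AC$. Thus

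$$\int_t^\infty\|n_0(s)\|_2\,ds\lesssim A\omega_A\min(1,(Ct)^{-1}),$$

which completes the proof of (10).

**Equal signs.** Let $\sigma=\sigma'$ and $C\le1$. The terms with $A\le8C$ gain the factor $C$, because $\sum_{A\le8C}A\omega_A\lesssim C$. If $A>8C$, then $b\ge a-c\ge c$, so $|\Phi|\ge H(a)\ge\lambda/C$. Use $\lambda/C$ instead of $\lambda$ in the cutoff. Then $n_0=0$, and the bound for the primitive of $n_1$ gains the factor $C$. ∎

Now sum over $C$. For the $\dot H^1$ and $H^1$ norms take $\mu=1-\varepsilon$. For the $\dot H^\varepsilon$ norm take $\mu=0$ when $Ct\le1$, and $\mu>\varepsilon$ otherwise. The bounds are uniform in $t'$, so the improper integrals converge. For $0<\varepsilon<1$ we obtain

$$\begin{gathered}\|\mathcal IQ(z^\sigma,z^{\sigma'})\|_{\dot H^1}+\|\mathcal IQ(z^\sigma,z^\sigma)\|_{H^1}\lesssim t^{-1+\varepsilon},\\ \|\mathcal IQ(z^\sigma,z^{\sigma'})\|_{\dot H^\varepsilon}\lesssim t^{-\varepsilon}.\end{gathered} \tag{13}$$

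## 4. The contraction

Following [GNT2], define

$$N(u)=-i(2u_1+|u|^2)u_1-H^{-1}\nabla\cdot\big(4u_1\nabla u_2+\nabla(|u|^2u_2)\big).$$

We solve

$$u=Vz-(2-\Delta)^{-1}|u|^2,\qquad z=z^0+\mathcal IN(u). \tag{14}$$

Equivalently, $w=u-u^0$ is a fixed point of

$$\Gamma w=V\mathcal IN(u^0+w)-(2-\Delta)^{-1}|u^0+w|^2.$$

For $7/8\le\alpha<1$ and $T\ge1$, let $Y$ be the Banach space of $w\in C([T,\infty);\mathcal E)$ with

$$\|w\|_Y=\sup_{t\ge T}\big(t^\alpha\|Dw\|_2+t^{1/2}\|w\|_4\big)<\infty.$$

We will use $\|DVf\|_2\le C_0\|f\|_{\dot H^1}$ and $\|Vf\|_4\le C_0\|f\|_{\dot H^{1/2}}$.

**Lemma 3.** *The norm $\|\Gamma0\|_Y$ is bounded independently of $T$. If $\delta_0$ is a sufficiently small absolute constant, then for every $R$ and all sufficiently large $T$, the map $\Gamma$ is $\frac12$-Lipschitz on the ball $\|w\|_Y\le R$.*

*Proof.* Substituting $u_1^0=(Uz^++Uz^-)/2$ and $u_2^0=(z^+-z^-)/(2i)$, we find that the quadratic part of $N(u^0)$ is

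$$\sum_{\sigma,\sigma'}\Big(-\tfrac i2Uz^\sigma\,Uz^{\sigma'}+i\sigma'H^{-1}\nabla\cdot(Uz^\sigma\nabla z^{\sigma'})\Big).$$

The terms with $\sigma\ne\sigma'$ add up to $N_{\rm mix}$. The cubic part of $N(u^0)$ has $H^1$ norm $\lesssim\|u^0\|_4^2\|Du^0\|_\infty\lesssim t^{-2}$. So (13) gives, for $t\ge1$,

$$\|z'\|_{\dot H^1}+\|\mathcal IN(u^0)-z'\|_{H^1}\lesssim t^{-1+\varepsilon},\qquad\|z'\|_{\dot H^\varepsilon}\lesssim t^{-\varepsilon}. \tag{15}$$

Together with $\||u^0|^2\|_2\lesssim t^{-1}$, this bounds $\Gamma0$.

Next, apply $f=(2-\Delta)^{-1}(2f-\nabla\cdot\nabla f)$ to the first term of $N$. This shows that $\langle\nabla\rangle N(u)$ is a sum of $L^2$-bounded Fourier multipliers applied to the components of

$$F(u)=p(u)\otimes Du,\qquad p(u)=(u_1,\ u_1^2,\ u_1u_2,\ u_2^2).$$

These multipliers commute with $\mathcal I$.

Take $u=u^0+w$ and $\tilde u=u^0+\tilde w$ with $w,\tilde w$ in the ball. Put $h=w-\tilde w$ and $d=\|h\|_Y$. For $r=2,4$, the inequality $\|f\|_8^2\le C_0\|f\|_4\|\nabla f\|_2$ and (9) give

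$$\big\|(|u|+|\tilde u|)h\big\|_r\le(\|u\|_{2r}+\|\tilde u\|_{2r})\|h\|_{2r}\lesssim_Rt^{-1}d. \tag{16}$$

Also $\|h_1\|_r\le C_0\|Dh\|_2$. Hence, for large $T$ and $r=2,4$,

$$\|p(u)-p(\tilde u)\|_r\le C_0t^{-\alpha}d,\qquad\|p(u)-p(u^0)\|_4\le C_0Rt^{-\alpha},$$

$$\|p(u^0)\|_\infty+\|Du^0\|_\infty\le C_0\delta_0t^{-1}.$$

Now write

$$\begin{aligned}F(u)-F(\tilde u)={}&p(u^0)\otimes Dh+(p(u)-p(\tilde u))\otimes Du^0\\&+(p(u)-p(u^0))\otimes Dh+(p(u)-p(\tilde u))\otimes D\tilde w.\end{aligned}$$

The first line has $L^2$ norm at most $C_0\delta_0t^{-1-\alpha}d$. The second has $L^{4/3}$ norm at most $C_0Rt^{-2\alpha}d$. Integrating the first directly and applying (7) to the second, we get

$$\|\mathcal I(N(u)-N(\tilde u))\|_{H^1}\le C_0(\delta_0+RT^{-1/8})\,t^{-\alpha}d. \tag{17}$$

By (16), $(2-\Delta)^{-1}(|u|^2-|\tilde u|^2)$ has $H^1$ norm $\lesssim_Rt^{-1}d$. The Lipschitz constant of $\Gamma$ is therefore at most $C_0\delta_0+o(1)$ as $T\to\infty$. ∎

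## 5. Proof of the theorem

**The normal form identity.** With $\varrho=2u_1+|u|^2$, equation (GP) reads $\partial_tu=X=X_1+iX_2$, where

$$X_1=-\Delta u_2+\varrho u_2,\qquad X_2=\Delta u_1-\varrho(1+u_1).$$

Define

$$Z(u)=(2-\Delta)u_1+|u|^2+iHu_2,\qquad L_uh=(2-\Delta+2u_1)h_1+2u_2h_2+iHh_2.$$

The maps $X$, $Z$ and $N$ are continuous from $\mathcal E$ to $H^{-1}$. For $z\in\dot H^{1/2}\cap\dot H^1$, the first equation of (14) is equivalent to $Z(u)=Hz$. By duality,

$$\|fh\|_{H^{-3}}\le C_0\min\big(\|f\|_4+\|\nabla f\|_2,\ \|f\|_{W^{1,\infty}}\big)\|h\|_{H^{-1}}. \tag{18}$$

So $L_u:H^{-1}\to H^{-3}$ is bounded and depends continuously on $u\in\mathcal E$. We have

$$Z(u)-Z(\tilde u)=L_{(u+\tilde u)/2}(u-\tilde u),\qquad L_uX=-iHZ(u)+HN(u). \tag{19}$$

The first identity and the imaginary part of the second are immediate. The real part is the sum of

$$\begin{aligned}2u_1X_1+2u_2X_2&=-2\nabla\cdot(u_1\nabla u_2-u_2\nabla u_1)-2\varrho u_2,\\(2-\Delta)X_1&=H^2u_2+2\varrho u_2-\Delta(2u_1u_2+|u|^2u_2).\end{aligned}$$

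Taking difference quotients in (19), we see that every solution satisfies

$$(\partial_t+iH)Z(u)=HN(u). \tag{20}$$

**Existence.** Fix $\alpha$. Lemma 3, with $R$ and then $T$ large, gives $u\in u^0+Y$ satisfying (14) on $[T,\infty)$. We check that $u$ solves (GP).

We have $Z(u)=Hz$ and $\partial_tz=-iHz+N(u)\in C([T,\infty);H^{-1})$. The imaginary part of this equation is $\partial_tu_2=X_2$. Applying $H$ to the equation gives $\partial_tZ(u)=L_uX$. The real part of the first identity in (19) then shows that, as $t'\to t$,

$$\big(2-\Delta+u_1(t')+u_1(t)\big)\frac{u_1(t')-u_1(t)}{t'-t}\longrightarrow(2-\Delta+2u_1(t))X_1\quad\text{in }H^{-3}.$$

For large $T$, the function $u_1=u_1^0+w_1$ is small in $W^{1,\infty}+H^1$. By (18), the operators on the left are uniformly invertible from $H^{-1}$ to $H^{-3}$, and they converge in norm. Hence $\partial_tu_1=X_1$.

Gérard's theorem, applied at time $T$, extends $u$ to $t<T$. The resulting global solution satisfies (5).

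**Uniqueness.** Let $u$ be any global solution satisfying (5), and put $z=z^0+\mathcal IN(u)$. For large $t$ this is well defined by (15) and (17), with $\alpha=7/8$.

By (7), integrals of $e^{isH}N(u)$ over bounded intervals lie in $H^1$ and depend continuously on the endpoints, since $F(u)\in C(\mathbb R;L^{4/3})$. The same argument applies to $N_{\rm mix}$. Therefore, for every $\varepsilon\in(0,1)$,

$$z,z'\in C(\mathbb R;\dot H^\varepsilon\cap\dot H^1),\qquad z'':=z-z^0-z'\in C(\mathbb R;H^1). \tag{21}$$

By (20), $Z(u)-Hz\in C(\mathbb R;H^{-1})$ solves $(\partial_t+iH)y=0$, so its norm is constant. But

$$\|Z(u)-Hz\|_{H^{-1}}\lesssim\|D(u-u^0)\|_2+\|u\|_4^2+\|z-z^0\|_{\dot H^1}\to0\qquad(t\to\infty).$$

Thus (14) holds for all $t\in\mathbb R$. By Lemma 3, any two such solutions agree for large $t$. By Gérard's theorem, they agree for all $t$. In particular, the solution constructed above does not depend on $\alpha$.

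Any solution with the stated decomposition and (3) satisfies (5). This follows from (9), (15) and

$$u-u^0=Vz'+Vz''-U\nu,\qquad\|U\nu\|_{H^1}\lesssim\|\nu\|_{\dot H^1}.$$

This proves both uniqueness assertions.

**The estimates.** The bounds for $z'$ and $z''$ follow for large $t$ from (15), and from (17) with $\tilde u=u^0$ and $\alpha$ close to $1$. For bounded $t\ge0$ they follow from (21).

Since $\nu=H^{-1}|u|^2$, we have, for $t\ge0$,

$$\|\nu\|_{\dot H^1\cap\dot H^2}\lesssim\|u\|_4^2\lesssim\langle t\rangle^{-1}.$$

Let $r=4/(2-\varepsilon)$. Then $\dot H^{\varepsilon/2}\subset L^r$ and $L^{r/2}\subset\dot H^{\varepsilon-1}$. By (14),

$$\|u\|_r\lesssim\|u^0\|_2^{1-\varepsilon}\|u^0\|_4^\varepsilon+\|z'+z''\|_{\dot H^{\varepsilon/2}}+\|u\|_4^2\lesssim\langle t\rangle^{-\varepsilon/2}.$$

Hence $\|\nu\|_{\dot H^\varepsilon}\lesssim\|u\|_r^2\lesssim\langle t\rangle^{-\varepsilon}$. The same embeddings give $u\in C(\mathbb R;L^r\cap L^4)$ and $\nu\in C(\mathbb R;\dot H^\varepsilon\cap\dot H^1)$. Finally, (14) says that $V^{-1}u=z-\nu$. The theorem is proved. ∎

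## Appendix. The formula for $z'$ printed in [GNT2]

This appendix is not used in the proof. Let $z'_*=\mathcal I(i|Uz^0|^2)$ be the printed term. By (13), it obeys the same bounds as $z'$. So the theorem remains true with $z'_*$ in place of $z'$, provided $\|z''\|_{H^1}$ is replaced by $\|z''\|_{\dot H^1}$.

Suppose some solution satisfied the full bound (3) with $z'_*$. It would satisfy (5), and so would be our solution. Then $\|z'-z'_*\|_2\to0$, and therefore

$$\Big\|\int_T^{2T}e^{isH}\big(N_{\rm mix}-i|Uz^0|^2\big)\,ds\Big\|_2\to0\qquad(T\to\infty).$$

Take the Fourier transform and substitute $s=T\tau$ and $\xi=\zeta/T$. The Jacobian factors cancel in the $L^2$ norm. Translations are continuous in $L^2$, and $\hat\varphi,\eta\hat\varphi\in L^2$. So for $\zeta\ne0$ the rescaled function converges to a nonzero constant multiple of

$$J(\zeta)=\int_1^2\!\!\int e^{i\tau(\sqrt2|\zeta|-\zeta\cdot\nabla H(\eta))}\Big(2U(\eta)^2+\sqrt2\,U(\eta)\frac{\eta\cdot\zeta}{|\zeta|}\Big)|\hat\varphi(\eta)|^2\,d\eta\,d\tau.$$

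By Fatou's lemma, $J=0$ almost everywhere. But $J(\zeta)+J(-\zeta)\to4\|U\hat\varphi\|_2^2$ as $\zeta\to0$. Hence $\varphi=0$.

## References

[DIP] Y. Deng, A. D. Ionescu, B. Pausader, *The Euler–Maxwell system for electrons: global solutions in 2D*, Arch. Ration. Mech. Anal. 225 (2017); arXiv:1605.05340.

[G] P. Gérard, *The Cauchy problem for the Gross–Pitaevskii equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 23 (2006), 765–779.

[GNT1] S. Gustafson, K. Nakanishi, T.-P. Tsai, *Scattering for the Gross–Pitaevskii equation*, Math. Res. Lett. 13 (2006), 273–285.

[GNT2] S. Gustafson, K. Nakanishi, T.-P. Tsai, *Global dispersive solutions for the Gross–Pitaevskii equation in two and three dimensions*, Ann. Henri Poincaré 8 (2007), 1303–1331; arXiv:math/0605655. Numbering and formulas refer to the arXiv version.

[GNT3] S. Gustafson, K. Nakanishi, T.-P. Tsai, *Scattering theory for the Gross–Pitaevskii equation in three dimensions*, Commun. Contemp. Math. 11 (2009); arXiv:0803.3208.

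[S] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.
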